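\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}

\title{Solving Likelihood Equations in Time Polynomial\\ in the Maximum Likelihood Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

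\begin{document}
\maketitle

\begin{abstract}
The maximum likelihood degree counts the complex critical points of a
likelihood function. We show that it also bounds the cost of finding
them. For every smooth parametric model of discrete data, the critical
points and the global maximum can be computed exactly in randomized time
polynomial in the input size and the ML degree. The global maximum can be
found for polynomial models with hidden variables as well, with the ML
degree taken relative to a Dirichlet prior. The proof rests on a bound,
obtained from Hodge theory, for the Euler characteristic of the curve of
critical points over a line of data. The same bound shows that the degree
of a smooth model is controlled by its ML degree.
\end{abstract}

\section{Introduction}

Consider a statistical model given by rational functions
$f_1,\ldots,f_n \in \qq(\theta_1,\ldots,\theta_d)$ with sum one. Let $X$
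be the Zariski closure of their image in the torus $T=(\cc^*)^n$, and let
$X_+$ be the set of points of $X$ with positive real coordinates. After
fixing superfluous parameters we may assume $\dim X=d$. We call $X$ a
\emph{smooth model} if it is nonsingular and $X_+$ is nonempty. Nothing is
assumed about the closure of $X$ in projective space, so all linear and
all log-linear models are smooth. For a vector of counts $u\in\nn^n$, the
estimation problem is to
\begin{equation}\label{mle}
\hbox{maximize}\quad x^u=x_1^{u_1}\cdots x_n^{u_n}
\quad\hbox{over the closure of } X_+ .
\end{equation}
For general $u$, the function $x^u$ has a fixed number $m$ of critical
points on $X$. This is the \emph{maximum likelihood degree}
\cite{CHKS,HKS}. It equals $(-1)^d\chi(X)$ by \cite{FK,Huh}.

Catanese, Ho\c{s}ten, Khetan and Sturmfels \cite{CHKS} introduced the ML
degree with the long-term aim of finding algorithms adapted to the
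critical equations. The best one can ask is that the number of solutions
should govern the running time. We prove that it does.

Polynomials are written as lists of monomials with exponents in unary. An
algebraic number is given by its minimal polynomial and an isolating
rectangle. Time is counted in bit operations, and a randomized algorithm
must succeed with probability at least $9/10$.

\begin{thm}\label{main}
There is a randomized algorithm which, given a smooth model and a data
vector $u$, computes
\begin{enumerate}
\item the ML degree $m$,
\item a list of at most $m$ complex critical points of $x^u$ on $X$ which
contains every isolated critical point,
\item a global maximizer for \eqref{mle},
\end{enumerate}
in time polynomial in $m$ and the size of the input. For part 3 the counts
$u_i$ are written in unary.
\end{thm}

The exponent of the polynomial does not depend on $d$ or $n$. For general
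$u$, the list in part 2 is the full set of critical points. There is no such
theorem for arbitrary polynomial systems unless ${\rm NP}={\rm RP}$,
because systems with at most one solution are already hard \cite{VV}.

The ML degree can be far smaller than the classical degrees that enter
elimination. For instance, take positive rational numbers $c_j$ and the
$3d$ functions
$$ \frac{(1,\; c_j\theta_j,\; \theta_j^2)}{d\,(1+c_j\theta_j+\theta_j^2)},
\qquad j=1,\ldots,d. $$
This smooth model has degree $2^d$. Its ML degree is $2^k$, where $k$ is
the number of indices with $c_j\neq 2$.

Models with hidden variables are usually singular, and their maxima often
lie on the boundary of the parameter space. They are covered by the next
result, which assumes neither smoothness nor identifiability.

\begin{thm}\label{hidden}
Let $\Pi$ be a product of simplices with barycentric coordinates
$\theta_{jk}$, and let $f_1,\ldots,f_n\in\qq[\theta]$ be positive on the
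interior of $\Pi$. Let $m^+$ be the number of complex critical points of
$\prod\theta_{jk}^{v_{jk}}\prod f_i^{u_i}$ for general exponents, counted
where no factor vanishes. For every $u\in\nn^n$, a global maximizer of
$\prod f_i^{u_i}$ on $\Pi$ can be computed in randomized time polynomial in
the size of the input, the sample size $\sum u_i$, and $m^+$.
\end{thm}

The number $m^+$ is the ML degree of the posterior for a general Dirichlet
prior. We also compute the Euler characteristic of a complement of
hypersurfaces in a torus in time polynomial in its absolute value and the
input size (Corollary \ref{eulercor}).

Both algorithms work because a small ML degree forces the estimator to be
a simple function of the data. Theorem 1 of \cite{CHKS} bounds the ML
degree in terms of degrees. Here is a converse.

\begin{thm}\label{degree}
Let $X\subset T$ be a smooth closed irreducible subvariety of dimension
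$d$ which lies in the hyperplane $\sum x_i=1$ and has a positive point.
Let $m$ be its ML degree and put $B=3n^2(d+1)^2$. Each coordinate of the
critical points is a root of a polynomial of degree $m$ whose coefficients
are forms of degree at most $Bm$ in $u$. Moreover $\deg X\le B^d m$. In
particular, such models with given $n$ and $m$ form a bounded family.
\end{thm}

The geometric input concerns the \emph{polar curve}, the set of all
critical points for data on a general line in $\pp^{n-1}$.

\begin{thm}\label{curve}
Let $X\subset T$ be a smooth closed irreducible subvariety of dimension
$d\ge 1$ and ML degree $m\ge1$. Its polar curve $Z$ satisfies
$$ -\chi(Z)\;\le\; 5\,(d+1)^2\, m .$$
\end{thm}

Sections 2 to 4 prove Theorem \ref{curve}. In Section 2 we project $X$ to
a two-dimensional torus and express $\chi(Z)$ through the cusps of the
discriminant curve. Section 3 bounds the degree of a combination of Hodge
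bundles from above in terms of $m$. Section 4 writes the same degree as a
sum of squares to which every cusp contributes. In Section 5 we deduce
Theorem \ref{degree} from the abc inequality of Brownawell and Masser.
Section 6 contains the algorithm.

Algebraic algorithms for the likelihood equations go back to \cite{HKS}.
Large instances are now solved by monodromy \cite{Duff,ST}, a method for
which we know no running time bound in terms of $m$. Symbolic solvers such
as that of Giusti, Lecerf and Salvy \cite{GLS} have a cost governed by the
degrees of intermediate varieties, which can be exponential in $d$ when
$m=1$. We take the starting point of our algorithm from the first method
and its Newton lifting from the second. The new ingredient is the proof
that the lifting may stop early.

Duarte, Marigliano and Sturmfels \cite{DMS} asked for degree bounds in
terms of $n$ when $m=1$. For curves with $m=1$ such a bound was conjectured
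by Bik and Marigliano \cite{BikM} and proved by Am\'endola, Nguyen and
Oldekop \cite{ANO}. The branch points of $Z$ over the line lie on the
logarithmic discriminant of Kayser, Kretschmer and Telen \cite{KKT}. For
smooth subvarieties of abelian varieties, an analogue of Theorem
\ref{curve} follows from the Libgober--Wood identity \cite{LW} and generic
vanishing \cite{GL}, and this suggested our approach. In a torus the
singularities at infinity add terms of no evident sign. We control them by
the variance of the spectrum, an invariant studied by Hertling \cite{Her}.

\section{The Polar Curve}

Let $X$ be as in Theorem \ref{curve}, and put
$\omega_u=\sum u_i\dlog x_i$. These forms generate $\Omega^1_X$. Hence the
\emph{likelihood correspondence}
$$ \cL=\{(x,[u])\in X\times\pp^{n-1} \,:\, \omega_u(x)=0\} $$
is a projective bundle over $X$. It is smooth and irreducible, and it maps
to $\pp^{n-1}$ with degree $m$. The polar curve is the preimage $Z$ of a
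general line $\ell$, and we write $t:Z\to\ell$ for the projection. By
Bertini's theorem $Z$ is smooth and irreducible. It is a condition of
codimension $2d$ on $\ell$ that all forms of the pencil vanish at a given
point. So this happens nowhere, and $Z$ is a closed curve in $X$. The
number $\chi(Z)$ is constant on a Zariski open set of lines.

\begin{ex}
Let $X$ be the product of $d$ copies of the line $\{x'+x''=1\}$ in
$(\cc^*)^2$. Then $m=1$, and $Z$ is $\pp^1$ minus $3d$ points. Thus the
bound in Theorem \ref{curve} has to grow with $d$. \qed
\end{ex}

If $d=1$ then $Z=X$ and $-\chi(Z)=m$. If $d$ is even, we multiply $X$ by
one copy of the line in the example. This preserves $m$ and removes
finitely many points from $Z$, which can only increase $-\chi(Z)$. It
therefore suffices to prove
\begin{equation}\label{goal}
-\chi(Z)\le 5d^2m \qquad\hbox{for odd } d\ge3 .
\end{equation}
We assume that $d\ge 3$ is odd until the end of Section 4.

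Let $\bar X$ be a smooth projective compactification of $X$ on which all
$x_i$ extend to morphisms to $\pp^1$, and whose boundary $D=\bigcup D_j$
has simple normal crossings. Let $\nu_j\in\zz^n$ be the vector of orders
of $x_1,\ldots,x_n$ along $D_j$. It is nonzero because $X$ is closed in
$T$. The vectors of the divisors through any one point lie in a common
orthant. The residue of $\omega_u$ along $D_j$ is $\langle u,\nu_j\rangle$.

We take $\ell$ to be a rational line, general in the above sense. We
require also that $\ell$ lies in no hyperplane $\nu_j^\perp$, and that no
point of $\ell$ annihilates two linearly independent $\nu_j$. For a basis
$a,a'$ of the lattice of integer vectors in the plane over $\ell$, put
$$ g=x^a,\qquad y=x^{a'},\qquad \varphi=(g,y):X\to(\cc^*)^2 .$$
The critical locus of $\varphi$ is $Z$. Let $Z_0\subset Z$ be the set where
the differential of $\varphi|_Z$ vanishes, and let $r_\zeta$ be the
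ramification index of $g|_Z$ at $\zeta$.

\begin{lemma}\label{position}
The basis $a,a'$ can be chosen so that the following hold.
\begin{enumerate}
\item The function $g$ has nonzero order along every $D_j$, and
$g:Z\to\cc^*$ is finite.
\item Each of $\varphi$ and $g$ extends to a proper map on a smooth
partial compactification of $X$ with normal crossing boundary, and the
extension is a submersion on every boundary stratum.
\item We have $-\chi(Z)=m+\sum_{\zeta\in Z_0}(r_\zeta-1)$.
\item If $t(\zeta)\ne[a]$, then $g$ is a submersion on $X$ at $\zeta$, the
function $y$ has a singularity of type $A_{r_\zeta}$ on the level set of
$g$, and $y-y(\zeta)=O(g-g(\zeta))$ on $Z$. This applies to every point
of $Z$ in a fiber of $\varphi$ that meets $Z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a$ outside all $\nu_j^\perp$. Suppose that a nonzero form of the
pencil vanishes at $p\in D$ as a section of $\Omega^1_{\bar X}(\log D)$.
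Its residues at $p$ are zero, so the vectors $\nu_j$ of the divisors
through $p$ are proportional, with positive ratios. Hence
\begin{equation}\label{nonzero}
\hbox{$\langle a,\nu\rangle\neq0$ for every nontrivial nonnegative
combination $\nu$ of these $\nu_j$.}
\end{equation}
Each puncture of $Z$ tends to such a point $p$. So $g$ has a zero or a pole
at each puncture, which gives (1) and shows that $Z_0$ is finite.

For (2), blow up boundary strata until $g$ and $y$ are morphisms to
$\pp^1$. The logarithmic cotangent bundle of the new variety is the
pullback of the old one. Let $p'$ be a boundary point where $g$ and $y$ are
units, and let $p\in D$ be its image. A divisor through $p'$ gives a
combination $\nu$ with $\langle a,\nu\rangle=0$. By \eqref{nonzero}, no
form of the pencil vanishes at $p$. So $\dlog g$ and $\dlog y$ are
independent on the stratum through $p'$. For $g$ alone, use that $\dlog g$
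has nonzero residue along every $D_j$.

The set $Z_0$ and the fibers of $\varphi$ do not depend on the basis. We
may thus choose $a$ so that $t$ has $m$ unramified points over $[a]$, none
of them in a fiber of $\varphi$ meeting $Z_0$. At such a point we have
$\dlog g=\tau\dlog y$ on $Z$, where $\tau$ is a local coordinate vanishing
there. Hence $r_\zeta=2$. Elsewhere $\dlog y=\tau\dlog g$ on $Z$ with
$\tau$ regular, so $r_\zeta\ge2$ exactly on $Z_0$. The Riemann--Hurwitz
formula for $g:Z\to\cc^*$ gives (3).

If $t(\zeta)\neq[a]$ then $dg\ne0$ on $X$ at $\zeta$. The smooth curve $Z$
is cut out there by the $d-1$ partial derivatives of $y$ along the level
sets of $g$. So the Milnor algebra of $y$ on the level set is
$\cc[s]/(s^{r_\zeta})$, and the singularity has type $A_{r_\zeta}$. The
estimate for $y$ follows from $\dlog y=\tau\dlog g$.
\end{proof}

By part (2), both maps are local products along the boundary. Proper base
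change then shows that the vanishing cycles of $R\varphi_*\qq$ and of
$Rg_*\qq$ are the direct sums of the local vanishing cycles at critical
points in $X$. We use this without further comment.

\section{Hodge Numbers and Hodge Bundles}

We use Saito's mixed Hodge modules \cite{Sai}. For a complex $A$ of mixed
Hodge structures put
$$ [A]=\sum_{i,p}(-1)^i\dim\gr^p_F H^i(A)\,z^p. $$
A \emph{variation} is an admissible, graded polarizable variation of
rational mixed Hodge structure with quasi-unipotent local monodromy, or a
formal difference of two of these. Ranks, traces and sums over eigenvalues
are counted with signs.

Let $\VV$ be a variation on $S\setminus G$, where $S$ is a smooth
projective curve or surface and $G$ has simple normal crossings. Let $\cV$
be its Deligne extension. The residue $R_C$ along a component $C$ of $G$
has eigenvalues in $[0,1)$. The Hodge filtration extends by subbundles, and
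we write $E^p=\gr_F^p\cV$. We need the formula
\begin{equation}\label{logdR}
[H^*(S\setminus G,\VV)]=\sum_{p,j}(-1)^j\,
\chi\bigl(E^p\otimes\Omega^j_S(\log G)\bigr)\,z^{p+j},
\end{equation}
for which see \cite[\S3]{Sai} and \cite{Sch}. We also need the residue
formulas of \cite{Oht} and \cite[Appendix B]{EV}:
\begin{equation}\label{residue}
\begin{split}
c_1(\cV)&=-\sum_C\tr(R_C)\,C,\\
2\ch_2(\cV)&=\sum_C\tr(R_C^2)\,C^2
+2\sum_{{\rm crossings}\ C\cap C'}\tr(R_CR_{C'}).
\end{split}
\end{equation}

Now let $N$ be a complex of mixed Hodge modules on a smooth curve. Its
generic part is a variation. The following local and global data are
essentially those of Dettweiler and Sabbah \cite{DS}. The nearby cycles at
a point $x$ of the completed curve are graded by the Hodge degree $p$ and
by the eigenvalue $\beta\in[0,1)$ of the residue. We list them as pairs
$(p,\beta)$. Let $\delta^p$ be $\deg E^p$ plus the sum of all $\beta$ that
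occur with this $p$, at all points. Put
$$ \delta(N)=\sum_p\delta^pz^p,\qquad \lambda(N)=\sum_p p\,\delta^p,\qquad
\rho(N)=\sum_p{\rm rank}(E^p)\,z^p. $$
The $\delta^p$ are parabolic degrees. They are additive in $N$, they are
multiplied by the degree under a finite covering, and $\sum\delta^p=0$ by
\eqref{residue}. In particular $\lambda$ is unchanged by Tate twists.

For a number $\alpha=p+1-\beta$ with $p\in\zz$ and $0\le\beta<1$, write
$\langle\alpha\rangle=\beta z^p+(1-\beta)z^{p+1}$. We define
$$ \Psi_x(N)=\sum_{(p,\beta)}\langle p+1-\beta\rangle,\qquad
\Phi_x(N)=\Psi_x(N)-[i_x^!N]. $$
The difference $[i_x^*N]-[i_x^!N]$ is the cohomology of a punctured disc,
and it equals $(1-z)\sum_{\beta=0}z^p$. Hence
\begin{equation}\label{Phi}
\Phi_x(N)=\sum_{\beta\ne0}\langle p+1-\beta\rangle+\sum_{\beta=0}z^p-[i_x^*N].
\end{equation}
Thus $\Phi_x$ depends only on the vanishing cycles. If these lie in a single
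degree $i$, then $\Phi_x=(-1)^i\sum\langle\alpha\rangle$ for a finite list
of numbers $\alpha$, their \emph{spectrum}. For an isolated hypersurface
singularity this is Steenbrink's spectrum \cite{Ste}. For type $A_r$ in
$d-1$ variables it consists of the numbers
\begin{equation}\label{Ar}
\frac{d-1}{2}+\frac{j}{r+1}-\frac12,\qquad j=1,\ldots,r .
\end{equation}

\begin{lemma}\label{line}
If $N$ lives on $\pp^1\setminus S$ with $S$ finite, then
$$ [H^*(\pp^1\setminus S,N)]=(1-z)\,\delta(N)+(1+z)\,\rho(N)
-\sum_{x\in S}\Psi_x(N)-\sum_{x\notin S}\Phi_x(N). $$
\end{lemma}

\begin{proof}
Suppose first that $N$ is a variation. By \eqref{logdR} and Riemann--Roch,
the left side is
$(1-z)\sum\deg(E^p)z^p+(1+z-|S|z)\rho(N)$. Substituting the definition of
$\delta^p$ gives the formula. In general, remove the singular points of
$N$ and put them back one at a time. Each adds $[i_x^!N]$.
\end{proof}

The \emph{second moment} of $\sum h_pz^p$ about a real number $c$ is
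$\mu_c=\sum h_p(p-c)^2$. One checks directly that
\begin{equation}\label{moments}
\mu_c\langle\alpha\rangle=(\alpha-c)^2+\beta(1-\beta),\qquad
\mu_c\bigl((z-1)\delta(N)\bigr)=2\lambda(N).
\end{equation}

Let $X_k\to X$ be the unramified covering of degree $k^2$ obtained by
adjoining $k$-th roots of $g$ and $y$. Let $N_k$ be the direct image of
$\qq_{X_k}$ under $g^{1/k}:X_k\to\cc^*$. All constants implied by $O(\cdot)$
below are independent of $k$.

\begin{prop}\label{upper}
We have $\;2\lambda(N_k)\le \frac14 d^2m\,k^2+O(k)$.
\end{prop}

\begin{proof}
The deck group splits $H^*(X_k)$, compatibly with $F$, into the
cohomologies of $k^2$ rank one local systems on $X$. By Lemma
\ref{position}(1), all but $O(k)$ of them have nontrivial monodromy around
every $D_j$. For these, cohomology agrees with compactly supported
cohomology. Since $X$ is affine, it lies in degree $d$ and has dimension
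$m$. The other local systems have bounded Betti numbers. All Hodge degrees
are between $0$ and $d$, and $d$ is odd. Therefore
$$ \mu_{d/2}\bigl(-[H^*(X_k)]\bigr)\le \tfrac14 d^2m\,k^2+O(k). $$

Now apply Lemma \ref{line} to $N_k$ with $S=\{0,\infty\}$. The general
fiber of $g^{1/k}$ is a $k$-fold covering of the general fiber of $g$. So
$\rho$, $\Psi_0$ and $\Psi_\infty$ have coefficients $O(k)$. The critical
points of $g$ are isolated, so the vanishing cycles lie in the even degree
$d-1$, and $\mu_{d/2}(\Phi_x)\geq0$. By \eqref{moments}, the left side of
the last display is at least $2\lambda(N_k)-O(k)$.
\end{proof}

\section{Cusps and Sums of Squares}

Put $\kappa=\sum_{\zeta\in Z_0}(r_\zeta-1)$. This section proves the
following estimate.

\begin{prop}\label{lower}
For all multiples $k$ of a fixed integer,
$\;2\lambda(N_k)\ge \frac1{18}\kappa\,k^2-O(1)$.
\end{prop}

Together with Proposition \ref{upper} it gives $\kappa\le\frac92d^2m$. Then
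Lemma \ref{position}(3) yields \eqref{goal}, and Theorem \ref{curve}
follows.

From now on $g$, $y$ and $\varphi$ denote the $k$-th roots and the
resulting map $X_k\to(\cc^*)^2$. Let $Z_k$ be the preimage of $Z$, and put
$$ \Delta=\varphi(Z_k),\qquad M=R\varphi_*\qq_{X_k}[d],\qquad c=(d-1)/2\in\zz .$$
The class of $M$ is a variation $\VV$ away from $\Delta$. At a general
point of $\Delta$ the vanishing cycles come from Morse points in an even
number of variables. They have Hodge degree $c$, and the monodromy of $\VV$
around $\Delta$ is unipotent. We take $k$ so divisible that the monodromy
around $y=0$ and $y=\infty$ is unipotent too.

Choose a covering $\Gamma\to\pp^1$ of the $g$-line, of some degree $e$,
over which $\Delta$ splits into graphs $\sigma_1,\ldots,\sigma_R$ of
rational functions. Add the sections $\sigma_0=\{y=0\}$ and
$\sigma_\infty=\{y=\infty\}$. Let $\pi:\cC\to\Gamma$ be the minimal
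resolution of the stable model of this marked line. The sections are
disjoint, and each fiber is a reduced tree of rational curves. We call the
components of the stable model \emph{principal}. The other components meet
no section and form \emph{chains} between principal ones.

Let $\Gamma^\circ\subset\Gamma$ be a dense open set over which the fibers
are smooth, $\Gamma$ is unramified over $\cc^*$, and $g|_{Z_k}$ is
unramified. Let $G\subset\cC$ be the union of the sections and the
remaining fibers. Then $\VV$ lives on $\cC\setminus G$, and its direct
image $\mathbb{W}$ is a variation on $\Gamma^\circ$. After a further
ramified covering of $\Gamma$, we may assume that $\mathbb{W}$ has
unipotent local monodromies and that $\VV$ has unipotent monodromy around
all principal components.

The \emph{spine} of a fiber is the path of components from $\sigma_0$ to
$\sigma_\infty$. For a node $\eps$ that does not join two components of the
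spine, let $\cC_\eps$ be the sum of the components that $\eps$ separates
from the spine. We call such nodes \emph{outer}. For any node $\eps$, put
$$ b_\eps=\sum\beta(1-\beta), $$
where $\exp(-2\pi i\beta)$, with $0\le\beta<1$, runs over the eigenvalues
of $\VV$ on the vanishing loop at $\eps$. The orientation of the loop does
not matter.

Let $C$ be a component of the fiber over $\gamma$, and let $s$ be a local
coordinate at $\gamma$. Blow down all other components of this fiber, and
let $N_C$ be the nearby cycles of $M$ with respect to $s$ on the resulting
ruled surface. This is a complex on $C\cong\pp^1$, which we consider away
from $\sigma_0$ and $\sigma_\infty$. We use the standard description of
nearby cycles at a normal crossing \cite{Kas}, \cite[\S3]{Sai}. The Hodge
bundles of the generic part of $N_C$ extend to the bundles $E^p|_C$, graded
by the eigenvalues of $R_C$. At a node $C\cap C'$, the residue on this
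extension is $R_{C'}-R_C$.

Let $w_C^p$ be the sum of the eigenvalues of $R_C$ in Hodge degree $p$, and
put
$$ \Lambda=\sum_p p\,\Bigl(c_1(E^p)+\sum_C w^p_C\,C\Bigr). $$
Since $-C^2$ is the number of nodes on $C$, the description above gives
\begin{equation}\label{LamC}
\lambda(N_C)=\Lambda\cdot C .
\end{equation}
In the same way, the nearby cycles of $\VV$ along $\sigma_i$ form a
variation on $\Gamma^\circ$ with $\lambda=\Lambda\cdot\sigma_i$.

The next lemma is a Riemann--Roch computation. Its treatment of chains
follows the pattern of \cite{Chi}.

\begin{lemma}\label{GRR}
We have
$\displaystyle\;2e\,\lambda(N_k)=\sum_{\eps\ {\rm outer}}2\,\Lambda\cdot\cC_\eps
-\sum_{{\rm all}\ \eps}b_\eps$.
\end{lemma}

\begin{proof}
Let $K$ be the relative canonical class, let $\Sigma$ be the sum of all the
sections, and put $\Theta=K+\Sigma$. Write $E(z)=\sum E^pz^p$, and consider
the class
$$ W(z)=R\pi_*\bigl(E(z)\otimes(1-z\,\mathcal O(\Theta))\bigr) $$
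of coherent sheaves on $\Gamma$. By \eqref{logdR} on a fiber, its rank is
$\rho(\mathbb W)$. The bundle $\Omega^1_\cC(\log G)$ is an extension of
$\mathcal O(\Theta)$ by the pullback of the logarithmic cotangent bundle of
$\Gamma$. Apply \eqref{logdR} to both sides of
$[H^*(\cC\setminus G,\VV)]=[H^*(\Gamma^\circ,\mathbb W)]$. The terms that
involve ranks agree. As $\mathbb W$ is unipotent, what remains is
$\deg W(z)=\delta(\mathbb W)$.

The surface $\cC$ is a blow-up of a ruled surface, so
Grothendieck--Riemann--Roch reads
$\deg R\pi_*F=\ch_2(F)-\frac12c_1(F)\cdot K$. Adjunction gives
$\Theta\cdot\Sigma=0$. Hence
$$ \delta(\mathbb W)=(1-z)\Bigl(\ch_2E(z)-\tfrac12c_1E(z)\cdot K\Bigr)
-z\,c_1E(z)\cdot\Theta . $$
We differentiate at $z=1$. The classes $c_1(\cV)$ and
$\Lambda-\sum p\,c_1(E^p)$ are supported on the chains, where $K$ and
$\Theta$ have degree zero. This leaves
$$ \lambda(\mathbb W)=-\ch_2(\cV)-\Lambda\cdot\Theta . $$

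Over $\Gamma^\circ$, the class of $\pi_*M$ is that of $\mathbb W$ plus the
classes of $i_{\sigma_i}^!M$ for $1\le i\le R$. Each of these is a Tate
twist of the nearby cycles along $\sigma_i$ minus the vanishing cycles. The
vanishing cycles have a single Hodge degree, so they have $\lambda=0$.
Since $d$ is odd, $\pi_*M$ has the class of the pullback of $-N_k$. We
obtain
\begin{equation}\label{eq:lam}
e\,\lambda(N_k)=\ch_2(\cV)+\Lambda\cdot(K+\sigma_0+\sigma_\infty).
\end{equation}

The form $dy/y$ is a section of $K+\sigma_0+\sigma_\infty$. It has no
horizontal zeros, and its order along a component is the distance of that
component from the spine. So its divisor is
$\sum_{\eps\ {\rm outer}}\cC_\eps$.

The residues along the sections are nilpotent. So \eqref{residue} says
that $-2\ch_2(\cV)$ is the sum of $\tr\bigl((R_C-R_{C'})^2\bigr)$ over all
nodes $C\cap C'$. Consider two principal components joined through $q$
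nodes. An eigenvalue $\exp(-2\pi i\beta)$ of the vanishing loop gives as
residues along this chain the fractional parts of $j\beta$ for
$0\le j\le q$. Here $q\beta\in\zz$, because both ends are unipotent. The
successive differences equal $\beta-1$ in $q\beta$ cases and $\beta$ in
$q(1-\beta)$ cases. Their squares add up to $q\beta(1-\beta)$. Hence
$2\ch_2(\cV)=-\sum b_\eps$, and the lemma follows from \eqref{eq:lam}.
\end{proof}

An outer node $\eps$ joins a component $C^-$ to a component $C^+$ farther
from the spine. We abbreviate $\Phi_\eps=\Phi_\eps(N_{C^-})$.

\begin{lemma}\label{squares}
For an outer node $\eps$ we have $\Phi_\eps=\sum\langle\alpha\rangle$ for
a finite list of numbers $\alpha$, with no negative multiplicities, and
$$ V_\eps:=2\,\Lambda\cdot\cC_\eps-b_\eps=\sum(\alpha-c)^2\;\ge\;0 .$$
The number $V_\eps$ is the same for all nodes of one chain.
\end{lemma}

\begin{proof}
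Over $\Gamma^\circ$ the vanishing cycles of $M$ along the $\sigma_i$ lie in
perverse degree zero. So the other perverse cohomology sheaves of $M$ are
local systems there, and they contribute nothing to $\Phi_\eps$. Nearby and
vanishing cycles preserve perversity up to shift. Hence the contribution of
${}^pH^0(M)$ lies in one degree, and it has the positive sign. The
eigenvalues different from $1$ are the same on nearby and on vanishing
cycles. By \eqref{moments},
\begin{equation}\label{mueps}
\mu_c(\Phi_\eps)=\sum(\alpha-c)^2+b_\eps .
\end{equation}

Next we compute $\Phi_\eps$ from the other side of the node. Blow down all
components of the fiber except $C^-$ and $C^+$. By proper base change, the
stalk of $N_{C^-}$ at $\eps$ is the cohomology of $C^+$ with coefficients
in the nearby cycles on this model. The Milnor fiber at the node is an
annulus on which $M$ is locally constant, and it retracts onto either end.
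So these nearby cycles, restricted to $C^+$, are the derived direct image
of their restriction to $C^+\setminus\eps$. This gives
$$ [i_\eps^*N_{C^-}]=[H^*(C^+\setminus\eps,\,N_{C^+})]. $$
Insert this into \eqref{Phi} and apply Lemma \ref{line} with $S=\{\eps\}$.
The pairs $(p,\beta)$ on the two sides of the node agree, except that a
nonzero $\beta$ becomes $1-\beta$. The two terms belonging to one pair
therefore add up to $(1+z)z^p$, and these cancel $(1+z)\rho$. We get
\begin{equation}\label{recursion}
\Phi_\eps=(z-1)\,\delta(N_{C^+})+\sum_{x\in C^+\setminus\eps}\Phi_x(N_{C^+}).
\end{equation}

The points $x$ that contribute are further outer nodes and the points where
sections meet $C^+$. Near a point of the second kind, $M$ is topologically
a product over the punctured $s$-disc. There $\Phi_x$ records the vanishing
cycles along the section, so it is a multiple of $z^c$. Iterating
\eqref{recursion}, and using \eqref{moments} and \eqref{LamC}, we find
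$\mu_c(\Phi_\eps)=2\Lambda\cdot\cC_\eps$. Comparison with \eqref{mueps}
proves the formula.

If $C^+$ lies in a chain, then $N_{C^+}$ is smooth on a copy of $\cc^*$. A
polarizable variation on $\cc^*$ becomes constant on a finite covering, so
$\delta(N_{C^+})=0$. By \eqref{recursion}, $\Phi_\eps$ is constant along
the chain. So is $b_\eps$, and hence so is $V_\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
The two lemmas give
\begin{equation}\label{final}
2e\,\lambda(N_k)=\sum_{\eps\ {\rm outer}}V_\eps-\sum_{\eps\ {\rm in\ a\ spine}}b_\eps .
\end{equation}

The number of nodes in the spine over $\gamma$ is the difference between
the largest and the smallest value of $\ord_\gamma y$ on
$\sigma_1,\ldots,\sigma_R$. By Lemma \ref{position}(1), it is zero unless
$g(\gamma)$ is $0$ or $\infty$. In that case each ratio
$\ord_\gamma y/\ord_\gamma g$ equals the corresponding ratio at one of the
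punctures of $Z$. So there are $O(e)$ such nodes in total. The ranks of the
cohomology sheaves of $M$ do not depend on $k$. Hence the last sum in
\eqref{final} is $O(e)$.

Let $x\in(\cc^*)^2$ be the image of a point of $Z_k$ lying over $Z_0$. Let
$\gamma\in\Gamma$ lie over $g(x)$, with ramification index $e_\gamma$. The
spine over $\gamma$ is a single component $C$, the original $y$-line. By
Lemma \ref{position}(2) and (4), $N_C$ is the restriction of $M$ to $C$
near $x$. So the spectrum in $\Phi_x(N_C)$ is the union of the spectra
\eqref{Ar} for $r=r_\zeta$, over all $\zeta\in Z_k\cap\varphi^{-1}(x)$.

Some $r_\zeta$ is at least $2$, so $\Phi_x(N_C)$ is not a multiple of
$z^c$. Thus at least two sections pass through $x$ in the ruled model, and
$x$ is an outer node of $\cC$. By Lemma \ref{position}(4), these sections
agree modulo $s^{e_\gamma}$. Hence the chain starting at $x$ has at least
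$e_\gamma$ nodes. On each of them
$$ V_\eps=\sum_\zeta\frac{r_\zeta(r_\zeta-1)}{12\,(r_\zeta+1)}
\;\ge\;\frac1{18}\sum_\zeta(r_\zeta-1). $$
The indices $e_\gamma$ over $g(x)$ add up to $e$, and each point of $Z_0$
has $k^2$ preimages in $Z_k$. These chains therefore contribute at least
$e\,k^2\kappa/18$ to \eqref{final}. All other $V_\eps$ are nonnegative by
Lemma \ref{squares}. Dividing by $e$ completes the proof.
\end{proof}

\section{Degrees of Estimators}

Now $d\geq1$ is arbitrary again. A \emph{block} is a set $J$ of coordinates
such that $\sum_{i\in J}x_i=1$ on $X$ and no nonempty subsum vanishes
identically. The second condition holds whenever $X$ has a positive point.

We use the theorem of Brownawell and Masser \cite[Theorem B]{BM} in the
following form. Let $x_1,\ldots,x_q$ be rational functions on a smooth
projective curve of genus $\mathfrak g$, with all zeros and poles in a
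finite set $S$. Suppose that their sum is $1$ and that no nonempty subsum
is zero. Then the map $(1:x_1:\cdots:x_q)$ has degree at most
$\binom q2\bigl(|S|+\max(0,2\mathfrak g-2)\bigr)$. Here the degree is that
of the pullback of a hyperplane.

\begin{prop}\label{height}
Let $X$ be as in Theorem \ref{curve}, and let $J$ be a block. The map
$(1:x_i)_{i\in J}$ has degree at most $3|J|^2(d+1)^2m$ on the completed
polar curve.
\end{prop}

\begin{proof}
The curve $Z$ passes through a general point of $X$, so no subsum vanishes
on it. Let $S$ be its set of punctures. By Theorem \ref{curve},
$$ |S|+\max(0,2\mathfrak g-2)\le 2-\chi(Z)\le 6(d+1)^2m .\qedhere$$
\end{proof}

Let $w$ be a rational function on $\cL$. Its characteristic polynomial over
$\cc(\pp^{n-1})$ has degree $m$. Clear denominators so that the
coefficients are coprime forms in $u$. Restriction to a general line shows
that
\begin{equation}\label{charpoly}
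\hbox{the degree of these forms is the degree of $w$ on $Z$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{degree}]
Since $X$ is smooth and has a positive point, we may assume it is defined
over the reals or argue as follows to see that $m\geq 1$. If $m=0$, then
$X$ is invariant under a one-dimensional subtorus \cite{HS}. Grouping the
terms of $\sum x_i=1$ by their weights then produces a vanishing subsum,
which is impossible. So $m\ge1$, and the set of all coordinates is a block.
The first assertion follows from Proposition \ref{height} and
\eqref{charpoly}.

Let $\bar\cL$ be the closure of $\cL$ in $\pp^n\times\pp^{n-1}$. Let $a_i$
be its intersection number with $i$ hyperplanes from the first factor and
$n-1-i$ from the second. These are the ML bidegrees of \cite{HS}. We have
$a_0=m$ and $a_d=\deg X$, and Proposition \ref{height} gives $a_1\le Bm$.
The Khovanskii--Teissier inequalities \cite[\S1.6]{Laz} give
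$a_0^{d-1}a_d\le a_1^d$. Hence $\deg X\le B^dm$. Subvarieties of $\pp^n$ of
bounded degree form a bounded family.
\end{proof}

\section{The Algorithm}

In this section $X\subset T$ is any smooth closed subvariety that is the
closure of the image of given rational functions $f_1,\ldots,f_n$. Its
\emph{height} $h$ is the largest degree of a coordinate $x_i$ on the polar
curve. We put $h=0$ if $m=0$.

\begin{prop}\label{alg}
Tasks 1 and 2 of Theorem \ref{main} can be carried out in randomized time
polynomial in $m$, $h$ and the size of the input. The same holds for task 3
if $X_+$ is nonempty and bounded. The algorithm does not need to know $m$
or $h$.
\end{prop}

\begin{proof}
Denote the given data vector by $u^*$. We describe the computation with
generic parameters and then justify the use of random integers.

\smallskip\noindent
\emph{Step 1: one solution.} Let $\mathcal J(\theta)$ be the $d\times n$
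matrix $(\partial\log f_i/\partial\theta_j)$. We may assume it has rank $d$,
after fixing superfluous parameters at random values. The critical
equations $\mathcal J(\theta)u=0$ are linear in $u$. Choose $\theta^0$ and
$n-d$ entries of a vector $u^0$, and solve $\mathcal J(\theta^0)u^0=0$ for
the other entries. This gives a generic point of $\cL$. The Hessian of the
log-likelihood at this point is singular exactly when $m=0$, and in that
case we stop.

Choose further vectors $v$ and $(c_1,\ldots,c_n)$, and let $\xi$ be the list
of all the chosen numbers. Consider the conic of data
$$ u(t)=(1-t)^2u^0+t(1-t)v+t^2u^* . $$
The implicit function theorem gives a power series $\theta(t)$ with
$\theta(0)=\theta^0$ and $\mathcal J(\theta(t))u(t)=0$. Put
$x_i(t)=f_i(\theta(t))$ and $w(t)=\sum c_ix_i(t)$.

The Taylor coefficients are found one order at a time, by solving linear
systems with the Hessian as their matrix. Induction, as in the proof of
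Eisenstein's theorem, shows that the coefficient of $t^j$ is a polynomial
in $\xi$ divided by an $O(j)$-th power of a fixed polynomial. Its degree
and the bit length of its coefficients are polynomial in $j$ and the input
size.

\smallskip\noindent
\emph{Step 2: the series reaches all solutions.} Let $P_0(u,c,w)$ be the
characteristic polynomial of $\sum c_ix_i$ on $\cL$, with denominators
cleared. It is irreducible of degree $m$ in $w$, because a generic linear
form separates the critical points. By \eqref{charpoly} it has degree at
most $nh$ in $u$.

We claim that $P_0(u(t),c,w)$ is irreducible as a polynomial in $w$ over
$\cc(t)$, for general $u^0,v,c$. Replace $u^*$ by $\eta u^*$. For $\eta=0$
we get a general line, and the claim holds by Bertini's theorem. Splitting
into two factors of positive degree in $w$ is a closed condition, as long
as that degree stays $m$. So the claim holds for general $\eta$. Rescaling
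$u^0$ and $v$ turns $\eta$ into $1$.

Thus $w(t)$ has a minimal polynomial $P(t,w)$ of degree $m$ in $w$ and at
most $2nh$ in $t$. Differentiating $P_0(u,c,\sum c_ix_i)=0$ with respect to
$c_i$ gives
$$ x_i\,\partial_wP_0+\partial_{c_i}P_0=0 .$$
Hence $x_i(t)=R_i(t,w(t))$, where $R_i$ is a quotient of polynomials of
degree less than $m$ in $w$ and at most $2nh$ in $t$.

\smallskip\noindent
\emph{Step 3: finding the relations.} Let $\mathcal F$ be the family of
series $t^iw^j$ with $i\le n_1$ and $j\le n_2$, possibly together with their
products with one coordinate $x_l$. We claim that a linear combination of
$\mathcal F$ which vanishes to order $|\mathcal F|$ at $t=0$ is identically
zero.

The Wronskian of a basis of the span of $\mathcal F$ is not identically
zero. So the claim is true at a general point of the curve. A substitution
$1-t\mapsto\eta(1-t)$ moves that point over $t=0$. It preserves the span of
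$\mathcal F$, and it preserves the family of all quadratic maps with
$u(1)=u^*$. The rank of the matrix of Taylor coefficients is lower
semicontinuous in $\xi$, so the claim holds for generic $\xi$.

Consequently we can test for exact relations by linear algebra on truncated
series. We try all pairs $(n_1,n_2)$ in order of increasing $n_1+n_2$. The
first relation found is $P$, and its degree in $w$ is $m$. We then set
$n_2=m-1$ and increase $n_1$ until each $R_l$ is found.

Now let the entries of $\xi$ be random positive integers. We need the
denominators and the Hessian to stay nonzero, and all the matrices above to
keep their generic ranks. By B\'ezout's theorem, $m$ and $h$ are at most
singly exponential in the input size. So the bad values of $\xi$ lie on a
hypersurface of singly exponential degree. Random integers with
polynomially many bits avoid it with probability at least $9/10$. For such
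$\xi$ the kernels are specializations of the generic kernels. They consist
of exact relations, and the minimal polynomial of $w(t)$ still has degree
$m$. All these computations take polynomial time.

The projection from $\cL$ to the data space is unramified at the starting
point. So for all but finitely many $t$, the $m$ roots of $P(t,w)$ give $m$
distinct nondegenerate critical points $(R_i(t,w))_i$ for the data $u(t)$.
Since the projection has degree $m$, Zariski's main theorem shows that
there are no others.

\smallskip\noindent
\emph{Step 4: the limit.} Let $t$ be real and increase to $1$. The roots of
$P$ form $m$ continuous branches, which are cells of a cylindrical
decomposition in the three variables $t$, ${\rm Re}\,w$, ${\rm Im}\,w$. The
limit of one function $R_i$ along one branch is defined by a first order
formula in a bounded number of real variables. So is the condition that
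$R_i$ is eventually real and positive. Hence these can be computed in
polynomial time \cite{BPR}.

For task 2 we output the limits that lie in $T$. They are critical points
for $u^*$, because $\cL$ is closed. Near an isolated critical point, the
projection from $\cL$ is finite and hence open. Such a point is therefore a
limit of critical points for $u(t)$, and it is on the list.

For task 3, note that $u(t)$ is positive for $t$ close to $1$, since $v>0$
and $u^*\geq0$. The function $x^{u(t)}$ is continuous on the compact
closure of $X_+$ and vanishes on its boundary. So it has a maximizer
$\hat x(t)\in X_+$, which is a critical point. Along some sequence
$t\to1$, these maximizers lie on one branch. That branch is eventually
positive, and we denote its limit by $\hat x$. The vector $u(t)-t^2u^*$ is
nonnegative and tends to zero, and $X_+$ is bounded. For every $x\in X_+$
it follows that
$$ x^{u(t)}\le\hat x(t)^{u(t)}\le(1+o(1))\,\bigl(\hat x(t)^{u^*}\bigr)^{t^2}. $$
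In the limit, $x^{u^*}\le\hat x^{u^*}$. It remains to compare the limits of
$\prod R_i^{u^*_i}$ along the positive branches and to pick the largest.
This rational function has polynomial size when $u^*$ is written in unary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $X_+$ is bounded, and all coordinates together form a block. By
Proposition \ref{height} we have $h\le3n^2(d+1)^2m$. Now apply Proposition
\ref{alg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hidden}]
Let $X$ be the set of points $(\theta,f(\theta))$ with no zero coordinate,
where $\theta$ lies in the complex affine span of $\Pi$. This is a smooth
closed subvariety of a torus, and its ML degree is $m^+$. Its positive part
is the graph of $f$ over the interior of $\Pi$, which is bounded. For
positive exponents a maximum exists, so $m^+\geq1$.

The coordinates of each simplex form a block. By Proposition \ref{height},
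their degrees on the polar curve are polynomial in $m^+$ and the input
size. The same then holds for the polynomials $f_i$. Apply Proposition
\ref{alg} with the data vector $u^*=(0,u)$.
\end{proof}

The method applies outside statistics as well. The next result concerns the
number of critical points of the integrand of an Euler integral, which is
also the number of solutions of the scattering equations \cite{ST}.

\begin{cor}\label{eulercor}
Given nonzero Laurent polynomials $f_1,\ldots,f_n$ over $\qq$, the Euler
characteristic of $V=(\cc^*)^d\setminus\{f_1\cdots f_n=0\}$ can be computed
in randomized time polynomial in $|\chi(V)|$ and the size of the input.
\end{cor}

\begin{proof}
Write $f_j=\sum_a c_{ja}\theta^a$ with $c_{ja}\neq0$. Let $L\subset\zz^d$
be the lattice spanned by the differences of exponents within each $f_j$.
If $L$ has rank less than $d$, then $\cc^*$ acts freely on $V$ and
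$\chi(V)=0$.

Otherwise let $X$ be the image of $V$ under the functions
$x_{ja}=c_{ja}\theta^a/f_j$. It is the intersection of a torus coset with
the affine space $\{\sum_ax_{ja}=1\hbox{ for all }j\}$, and it is the
quotient of $V$ by a free action of a group of order $[\zz^d:L]$. So $X$ is
smooth and closed, and $\chi(V)=(-1)^d\,[\zz^d:L]\cdot m$. Distinct
monomials are linearly independent, so the coordinates belonging to each
$f_j$ form a block. Propositions \ref{height} and \ref{alg} compute $m$, and
the index is found from a Smith normal form.
\end{proof}

\begin{rem}
For a singular model $X$, the ML degree counts only critical points in the
smooth locus. Theorem \ref{hidden} handles such models at a cost governed
by $m^+$, which can be much larger. We do not know whether Theorems
\ref{main} and \ref{degree} hold for singular $X$ with its own ML degree. A
natural intermediate goal is a bound in terms of the intersection
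cohomology Euler characteristic, which dominates the ML degree by a theorem
of Budur and Wang \cite{BW}.
\end{rem}

\end{document}
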